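\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\newcommand}
\nc{\fhg}{\hat{\mathfrak g}}
\nc{\fhn}{\hat{\mathfrak n}}
\nc{\fhh}{\hat{\mathfrak h}}
\nc{\hrho}{\hat\rho}
\nc{\fq}{\mathfrak q}
\nc{\fp}{\mathfrak p}
\nc{\fm}{\mathfrak m}
\nc{\cU}{\mathcal U}
\nc{\cS}{\mathcal S}
\nc{\cH}{\mathcal H}
\nc{\cN}{\mathcal N}
\nc{\cO}{\mathcal O}
\nc{\cF}{\mathcal F}
\nc{\CC}{\mathbb C}
\nc{\ZZ}{\mathbb Z}
\nc{\HC}{\operatorname{HC}}
\nc{\ch}{\operatorname{ch}}
\nc{\wt}{\operatorname{wt}}
\nc{\End}{\operatorname{End}}
\nc{\Hom}{\operatorname{Hom}}
\nc{\Ext}{\operatorname{Ext}}
\nc{\la}{\langle}
\nc{\ra}{\rangle}
\newenvironment{thm}[1]{\label{#1}{\bf Theorem.\ }\em}{\par}
\newenvironment{prop}[1]{\label{#1}{\bf Proposition.\ }\em}{\par}
\newenvironment{lem}[1]{\label{#1}{\bf Lemma.\ }\em}{\par}
\newenvironment{cor}[1]{\label{#1}{\bf Corollary.\ }\em}{\par}

\begin{document}

\title[Generic Verma modules at the critical level]
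{A short proof of the structure theorem for generic Verma modules
at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of J.-M.~Ku and M.~Gorelik on the
singular vectors, the submodules and the Jantzen filtration of a generic
critical Verma module, including the Kac--Kazhdan character formula.
The proof treats all symmetrizable affine Lie superalgebras
$\fhg\neq A(2k,2l)^{(4)}$ at once. It uses neither free field realizations
nor the formula for the Shapovalov determinant.
\end{abstract}

\maketitle

\section{Introduction}

At the critical level the Casimir operator of an affine Lie algebra does not
distinguish a highest weight $\lambda$ from its shifts by imaginary roots,
and every Verma module $M(\lambda)$ is reducible. V.~G.~Kac and
D.~A.~Kazhdan~\cite{KK} conjectured that for generic critical $\lambda$
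the character of the simple quotient $L(\lambda)$ is obtained from
$\ch M(\lambda)$ by deleting the factors of the imaginary roots.

The conjecture has several proofs for affine Lie algebras.
T.~Hayashi~\cite{H} and R.~Goodman, N.~Wallach~\cite{GW} treated classical
types by means of higher Sugawara operators. Free field realizations were used
by M.~Wakimoto~\cite{W} for $\hat{\mathfrak{sl}}(2)$, by B.~Feigin and
E.~Frenkel~\cite{FF},~\cite{F} for the non-twisted algebras and by
M.~Szczesny~\cite{Sz} for the twisted ones. Another proof in the non-twisted
case is due to T.~Arakawa~\cite{Ar}. J.-M.~Ku~\cite{Ku2} derived the formula
from a description of all submodules of $M(\lambda)$, and M.~Gorelik~\cite{G}
extended this description to superalgebras.

In this paper we reprove the main results of~\cite{G} in their full
generality. Our tools are the PBW theorem, the Casimir operator and
contravariant forms.

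\subsection{Main result}
Let $\fhg=\fhn_-\oplus\fhh\oplus\fhn$ be an indecomposable symmetrizable
affine Lie superalgebra, $\fhg\neq A(2k,2l)^{(4)}$. Its imaginary roots are
multiples of an element $\delta$, see~\ref{affine}. A weight $\lambda$ is
{\em critical} if $(\lambda+\hrho,\delta)=0$. A {\em singular} vector is a
non-zero weight vector killed by $\fhn$. A critical weight $\lambda$ is
{\em generic} if the weights of all singular vectors of $M(\lambda)$ lie in
$\lambda+\ZZ\delta$.

Write $\fhn_-=\cN^+_-\oplus\cH_-\oplus\cN^-_-$, where $\cH_-$ is the sum of the
negative imaginary root spaces and $\cN^\pm_-$ are defined in~\ref{degree}.
The algebra $\cS:=\cU(\cH_-)$ is a polynomial algebra. Let
$\HC_\pm:\cU(\fhn_-)\to\cS$ be the projection along
$$\cN^\pm_-\,\cU(\fhn_-)+\cU(\fhn_-)\,\cN^\mp_-.$$
We regard $\HC_\pm$ also as maps on $M(\lambda)=\cU(\fhn_-)v_\lambda$.
For generic critical $\lambda$, evaluation at $v_\lambda$ identifies
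$\End_{[\fhg,\fhg]}M(\lambda)$ with $M(\lambda)^{\fhn}$, so the latter space
is an algebra.

\subsubsection{}
\begin{thm}{thm1}
Let $\lambda$ be a generic critical weight.
\begin{itemize}
\item[(i)] For all $s$ one has
$[M(\lambda):L(\lambda-s\delta)]=\dim M(\lambda)^{\fhn}_{\lambda-s\delta}$.
Each submodule of $M(\lambda)$ is generated by its singular vectors.
\item[(ii)] Both maps $\HC_\pm:M(\lambda)^{\fhn}\to\cS$ are algebra
isomorphisms.
\item[(iii)] The submodule generated by a singular vector of weight
$\lambda-s\delta$ is isomorphic to $M(\lambda-s\delta)$.
\end{itemize}
\end{thm}

\subsubsection{}
\begin{cor}{cor1}
The map $N\mapsto H(N):=\HC_+(N^{\fhn})$ is a bijection from the submodules
of $M(\lambda)$ to the $\fhh$-stable ideals of $\cS$, and
$\ch N=\ch L(\lambda)\cdot\ch H(N)$. One has
$$\ch L(\lambda)=e^\lambda
\prod_{\alpha\in\hat\Delta^+_{re;\bar0}}(1-e^{-\alpha})^{-1}
\prod_{\alpha\in\hat\Delta^+_{re;\bar1}}(1+e^{-\alpha}),$$
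where the products run over the even and the odd positive real roots.
\end{cor}

\subsubsection{}
Let $\cS^{\geq k}$ be the $k$th power of the ideal $\cH_-\cS$, and let
$\{M(\lambda)^k\}$ be the Jantzen filtration, see~\ref{defjan}.

\begin{thm}{thm2}
For a generic critical weight $\lambda$ one has
$H(M(\lambda)^k)=\cS^{\geq k}$ for all $k\geq0$.
\end{thm}

\subsection{Outline of the proof}\label{outline}
In Section~\ref{sectred} we deduce Theorem~\ref{thm1} and
Corollary~\ref{cor1} from two assertions on a generic critical weight
$\lambda$:

\smallskip
(A) $\HC_+(M(\lambda)^{\fhn})$ contains $\cH_-$;

(B) $\ch L(\lambda)\geq e^\lambda\ch\cU(\cN^+_-)\ch\cU(\cN^-_-)$.
\smallskip

The point is that (A) implies the inequality opposite to (B).
In Section~\ref{sectjan} we deduce Theorem~\ref{thm2} from
Theorem~\ref{thm1}.

For (A) we construct a vector of weight $\lambda-m\delta$ which is singular
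provided that it is killed by $\fhg_{m\delta}$. This last condition follows
at once on applying $\HC_+$ to the Casimir identity.
For (B) we write down two families of vectors in $L(\lambda)$ whose matrix of
scalar products is triangular, with $\pm1$ on the diagonal.

\subsection{Connection with earlier proofs}

\subsubsection{}
Several ingredients are not new. The vector in~\ref{constr} is Ku's
vector~\cite{Ku2}, as presented in~\cite{G}, Sect.~6; we define it without the
loop realization. Lemmas~\ref{lemH1} and~\ref{lemq} are versions of lemmas
in~\cite{G} and~\cite{GS}. The arguments in~\ref{algZ}, \ref{gensing}
and~\ref{verma} follow~\cite{G}, Sect.~3. For Kac--Moody algebras,
Ku~\cite{Ku1} determined the Jantzen filtration of a Verma module whose
multiplicities equal the dimensions of the spaces of singular vectors. He used
the forms on the layers and the Casimir operator, and the method of
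Section~\ref{sectjan} should be credited to him. All these steps are proved
below. (Our account of~\cite{Ku2} relies on~\cite{G}, and that
of~\cite{Ku1} on its abstract.)

\subsubsection{}
The simplification comes from~\ref{casstep} and Section~\ref{sectB}, which we
have not seen elsewhere. In~\cite{G} the action of $\fhg_{m\delta}$ on Ku's
vector is computed as a supertrace, with the help of an automorphism of
$\fhg$ constructed case by case. This is replaced by~\ref{casstep}.
The multiplicities are found in~\cite{G} from the Shapovalov determinant and
the Jantzen sum formula. This requires one to construct the vectors over
$\CC[x]_{(x)}$ and to locate them in the Jantzen filtration first.
Section~\ref{sectB} makes all of this unnecessary.

Section~\ref{sectB} is motivated by the fact that a Wakimoto module is free
over one half of the loop algebra of a maximal nilpotent subalgebra and cofree
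over the other half, like the semiregular module of semi-infinite homological
algebra (see~\cite{FF},~\cite{V}). We use no results of these theories.

\section{Preliminaries and notation}\label{sectprel}

We work over $\CC$. The weight of a vector $w$ is denoted by $\wt w$.
Inequalities between characters are coefficientwise.

\subsection{Affine Lie superalgebras}\label{affine}
The algebra $\fhg$ is an infinite-dimensional contragredient Lie superalgebra
of finite growth with an indecomposable symmetrizable Cartan matrix. It has a
non-degenerate even invariant form $(-|-)$, which induces a form $(-,-)$ on
$\fhh^*$. The simple roots are linearly independent. They define the root
lattice $\hat Q$, a parity on $\hat Q$, and the usual partial order on
$\fhh^*$. In all modules below the parity of a vector is determined by its
weight.

We need only the following facts from the classification (\cite{K},
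Ch.~7,~8, and~\cite{vdL}).
\begin{itemize}
\item[(a)] There is $\delta>0$, orthogonal to all roots, such that
$\hat Q\cap\CC\delta=\ZZ\delta$ and the set of roots is finite modulo
$\ZZ\delta$. Some roots lie in $\ZZ\delta$. They are called imaginary, and the
other roots are called real.
\item[(b)] For $\fhg\neq A(2k,2l)^{(4)}$ the imaginary root spaces are even,
and $[\fhg_{i\delta},\fhg_{j\delta}]=0$ whenever $i,j,i+j\neq0$.
\end{itemize}

By (a), $\delta$ vanishes on $\fhh\cap[\fhg,\fhg]$, so it is the weight of a
one-dimensional $\fhg$-module. Tensoring with this module takes $M(\eta)$ to
$M(\eta+\delta)$ and $L(\eta)$ to $L(\eta+\delta)$, and does not change the
action of $[\fhg,\fhg]$.

\subsection{Degree}\label{degree}
Fix any $h'\in\fhh$ such that $\delta(h')=0$ and
$\operatorname{Re}\alpha(h')\neq0$ for all real roots $\alpha$. For
$\nu\in\hat Q$ set
$$\deg\nu:=\operatorname{Re}\nu(h').$$
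The degree of a weight element of $\cU(\fhg)$ is the degree of its weight.
Sorting root vectors by positive, zero and negative degree gives
$$\fhn=\cN^+\oplus\cH\oplus\cN^-,\qquad
\fhn_-=\cN^+_-\oplus\cH_-\oplus\cN^-_-.$$
All six summands are subalgebras, and so are
$$\tilde\cN^+:=\cN^+_-\oplus\cN^+,\qquad \fq:=\cH\oplus\cN^+,\qquad
\fp:=\fhh\oplus\fq.$$
Replacing $h'$ by $-h'$ interchanges $\HC_+$ and $\HC_-$. Hence it suffices
to prove Theorem~\ref{thm1}~(ii) for $\HC_+$.

\subsubsection{}\label{mult}
The map $\HC_+$ preserves weights, and it is multiplicative on elements of
degree zero. Indeed, in a PBW monomial of degree zero in
$\cU(\cN^+_-)\,\cS\,\cU(\cN^-_-)$, the first factor equals $1$ if and only if
the last one does. So for $u,u'$ of degree zero one has
$$u-\HC_+(u)\in\cN^+_-\cU(\fhn_-),\qquad u'-\HC_+(u')\in\cU(\fhn_-)\cN^-_-,$$
and therefore $\HC_+(uu')=\HC_+(u)\HC_+(u')$.

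\subsection{Casimir operator}
Let $\{e_j\}$ be a basis of $\fhn$ consisting of root vectors, and let
$\{f_j\}$ be the basis of $\fhn_-$ with $(e_i|f_j)=\delta_{ij}$. Let $\hrho$
satisfy $2(\hrho,\alpha)=(\alpha,\alpha)$ for the simple roots $\alpha$.
The Casimir operator acts on vectors of weight $\mu$ as
$(\mu+2\hrho,\mu)+2\sum_jf_je_j$, and it commutes with $\fhg$ (see~\cite{K},
Ch.~2, and~\cite{Mu} for superalgebras). Thus
\begin{equation}\label{cas}
\sum_jf_je_jw=\Bigl((\eta+\hrho,\nu)-\tfrac12(\nu,\nu)\Bigr)w
\qquad\text{for } w\in M(\eta)_{\eta-\nu}.
\end{equation}

\subsection{Multiplicities}\label{local}
For each $\mu$, a module $V$ in the category $\cO$ has a {\em local series at
$\mu$}. This is a finite filtration each of whose factors either is some
$L(\eta)$ with $\eta\geq\mu$ or has no weights $\geq\mu$. The multiplicity
$[V:L(\mu)]$ counts the factors $L(\mu)$ in such a series. The multiplicities
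are determined by the identity $\ch V=\sum_\mu[V:L(\mu)]\ch L(\mu)$; see
\cite{DGK} or~\cite{K}, Ch.~9. Since invariants are left exact and coinvariants
are right exact, a local series gives
\begin{equation}\label{ineq}
\dim V^{\fhn}_\mu\leq[V:L(\mu)],\qquad
\dim(V/\fhn_-V)_\mu\leq[V:L(\mu)].
\end{equation}

\subsection{Contravariant form}\label{form}
Let $\sigma$ be the anti-involution of $\cU(\fhg)$ which fixes $\fhh$ pointwise
and interchanges the positive and negative Chevalley generators. Here
$\sigma(uu')=\sigma(u')\sigma(u)$, without signs. One has
$\sigma(\cN^+)=\cN^-_-$. The Shapovalov form is the symmetric bilinear form on
$M(\eta)$ such that
$$\la v_\eta,v_\eta\ra=1,\qquad \la uw,w'\ra=\la w,\sigma(u)w'\ra.$$
Distinct weight spaces are orthogonal, and the kernel is the maximal proper
submodule.

The restricted dual $M(\eta)^\vee=\bigoplus_\mu M(\eta)_\mu^*$ is a
$\fhg$-module via $\sigma$. It contains $L(\eta)$. It has the same character,
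and hence the same multiplicities, as $M(\eta)$.

\subsection{Generic critical weights}
{\em From now on $\lambda$ is a generic critical weight.} Put
$$M:=M(\lambda),\qquad L:=L(\lambda)=M/M',\qquad v:=v_\lambda.$$
A vector of weight $\lambda+\nu$ in a module is said to have degree $\deg\nu$.

Genericity is used through the next two lemmas. Their proofs, given in
Section~\ref{sectvan}, rely on the present section only. For an $\fhh$-stable
subalgebra $\fm\subset\fhn$ we write $H^1(\fm,V)_\mu$ for $\Ext^1(\CC_\mu,V)$
in the category of $\fhh$-diagonalizable $(\fhh+\fm)$-modules. If this space
is zero and $V\subset V'$, then each $\fm$-invariant vector of weight $\mu$ in
$V'/V$ lifts to an $\fm$-invariant vector of weight $\mu$ in $V'$.

\subsubsection{}
\begin{lem}{lemgen}
If $[M:L(\mu)]\neq0$, then $\mu\in\lambda+\ZZ\delta$.
\end{lem}

In particular, the two definitions of genericity given in~\cite{G}, by singular
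vectors and by multiplicities, agree.

\subsubsection{}
\begin{lem}{lemq}
\begin{itemize}
\item[(i)] A non-zero $\fq$-invariant weight vector of degree zero in $M$ is
singular.
\item[(ii)] If $\deg\nu<0$, then $H^1(\fq,M)_{\lambda+\nu}=0$.
\end{itemize}
\end{lem}

\section{Reduction of Theorem~\ref{thm1} to (A) and (B)}\label{sectred}

In this section we assume the assertions (A), (B) of~\ref{outline} and prove
Theorem~\ref{thm1} and Corollary~\ref{cor1}.

\subsection{The algebra of singular vectors}\label{algZ}
Set
$$Z:=\{z\in\cU(\fhn_-)\mid zv\in M^{\fhn}\}.$$
The weights of $Z$ lie in $\ZZ\delta$. An element $z\in Z_{-s\delta}$ defines
a homomorphism $M(\lambda-s\delta)\to M$, that is, a
$[\fhg,\fhg]$-endomorphism $uv\mapsto uzv$ of $M$ (where
$u\in\cU(\fhn_-)$). Such endomorphisms preserve $M^{\fhn}$. Hence $Z$ is a
subalgebra of $\cU(\fhn_-)$, opposite to $\End_{[\fhg,\fhg]}M$.
By~\ref{mult}, $\HC_+:Z\to\cS$ is an algebra homomorphism. By (A) it is
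surjective.

\subsection{Comparison of characters}
Using in turn Lemma~\ref{lemgen}, the inequality~(\ref{ineq}), the
surjectivity just proved, and (B) with the PBW theorem, we get
$$\ch M=\ch L\cdot\sum_{s\geq0}[M:L(\lambda-s\delta)]e^{-s\delta}
\geq\ch L\cdot\ch Z\geq\ch L\cdot\ch\cS\geq\ch M.$$
So all three inequalities are equalities. The first one gives
\begin{equation}\label{nosub}
[M:L(\mu)]=\dim M^{\fhn}_\mu\quad\text{for all }\mu.
\end{equation}
The second one shows that $\HC_+:Z\to\cS$ is an isomorphism. In particular $Z$
is commutative, and Theorem~\ref{thm1}~(ii) follows. The third one is the
formula for $\ch L$ in Corollary~\ref{cor1}.

\subsection{Submodules}

\subsubsection{}\label{gensing}
For a submodule $N\subset M$, the inequality~(\ref{ineq}) gives
$$\dim M^{\fhn}_\mu\leq\dim N^{\fhn}_\mu+\dim(M/N)^{\fhn}_\mu
\leq[N:L(\mu)]+[M/N:L(\mu)].$$
The two ends are equal by~(\ref{nosub}). Hence
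$[N:L(\mu)]=\dim N^{\fhn}_\mu$, that is, $\ch N=\ch L\cdot\ch H(N)$.
The submodule generated by $N^{\fhn}$ has the same singular vectors as $N$.
It therefore has the same character, and so it equals $N$. This completes the
proof of Theorem~\ref{thm1}~(i).

\subsubsection{}\label{verma}
Take a non-zero $z\in Z_{-s\delta}$. If the corresponding map
$M(\lambda-s\delta)\to M$ is not injective, its kernel contains a singular
vector. Then $z'z=0$ for some non-zero $z'\in Z$, which is impossible because
$Z\cong\cS$ is a domain. This proves Theorem~\ref{thm1}~(iii).

\subsubsection{}
Let $I$ be an $\fhh$-stable ideal of $\cS$ and let $\tilde I$ be its preimage
in $Z$. Then $N:=\cU(\fhn_-)\tilde Iv$ is a submodule, and
by~\ref{gensing} every submodule arises in this way. We claim that
\begin{equation}\label{ideal}
H(N)=I,\qquad \HC_+(M^{\fhn}\cap\fhn_-N)=\cS^{\geq1}I.
\end{equation}
A singular vector of $N$ has the form $\sum u_iz_iv$ with $z_i\in\tilde I$,
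$u_i\in\cU(\fhn_-)$ and $\wt u_i\in\ZZ\delta$. If it lies in $\fhn_-N$, we can
take all $\wt u_i\neq0$. So~\ref{mult} gives both inclusions $\subset$.
Taking the $u_i$ in $Z$ gives the opposite inclusions.
This completes the proof of Corollary~\ref{cor1}.\qed

\section{Jantzen filtration}\label{sectjan}

In this section we deduce Theorem~\ref{thm2} from the results of
Section~\ref{sectred}.

\subsection{Definition}\label{defjan}
Let $A:=\CC[x]_{(x)}$ and fix $\xi\in\fhh^*$ with $(\xi,\delta)\neq0$.
Let $M_A$ be the Verma module over $\fhg\otimes A$ of highest weight
$\lambda+x\xi$. It is free over $A$, satisfies~(\ref{cas}) with
$\eta=\lambda+x\xi$, and carries an $A$-valued Shapovalov form.
The term $M^k$ of the Jantzen filtration~\cite{J} is the image in $M=M_A/xM_A$
of the submodule
$$\cF^k:=\{w\in M_A\mid\la w,M_A\ra\subset x^kA\}.$$

The form $x^{-k}\la-,-\ra$ on $\cF^k$, evaluated at $x=0$, descends to a
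contravariant form $\la-,-\ra_k$ on $M^k$ with kernel $M^{k+1}$. To see this,
choose an orthogonal $A$-basis $\{w_i\}$ in each weight space; then $M^k$ is
spanned by the images of those $w_i$ for which $\la w_i,w_i\ra\in x^kA$.

\subsubsection{Remark}
In~\cite{G} one takes any $\xi$ for which the form on $M_A$ is non-degenerate.
Such $\xi$ satisfies our condition. Indeed, $M(\lambda+c\xi)$ is then simple
for all but countably many $c\in\CC$. If $(\xi,\delta)=0$, these weights
$\lambda+c\xi$ are generic critical, which contradicts
Theorem~\ref{thm1}~(ii).

\subsection{}
\begin{prop}{propjan}
For all $k\geq0$ one has $(M^{k+1})^{\fhn}=M^{\fhn}\cap\fhn_-M^k$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm1}~(i), $M^k=(M^k)^{\fhn}+\fhn_-M^k$. The two summands are
orthogonal with respect to $\la-,-\ra_k$. Their intersection therefore lies in
the kernel $M^{k+1}$ of this form. This proves the inclusion $\supset$.

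Conversely, let $w\in M^{k+1}$ be singular of weight $\lambda-s\delta$. Here
$s>0$, since $v\notin M^1$. Lift $w$ to a weight vector
$\tilde w\in\cF^{k+1}$. As $e_jw=0$, we have $e_j\tilde w=xw_j$ for some
$w_j\in M_A$. As $e_j\tilde w\in\cF^{k+1}$, we have $w_j\in\cF^k$.
Dividing the identity~(\ref{cas}) for $\tilde w$ by $x$, we obtain
$$s(\xi,\delta)\,\tilde w=\sum_jf_jw_j.$$
Hence $w\in\fhn_-M^k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
By Proposition~\ref{propjan} and~(\ref{ideal}), one has
$H(M^{k+1})=\cS^{\geq1}H(M^k)$. Since $H(M^0)=\cS$, the theorem follows.\qed

\section{Proof of (A)}\label{sectA}

Fix a non-zero $y_0\in\fhg_{-m\delta}$, where $m>0$. We construct a singular
vector $w$ with $\HC_+(w)=y_0$.

\subsection{Construction of $w$}\label{constr}
Let $Y$ be the $\fp$-submodule of $\fhg/\fp$ generated by the image of $y_0$.
By~\ref{affine}~(b), $[\cH,y_0]\subset\fhh$. The spaces $[\cN^+,y_0]$ and
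$[\fq,\cN^+_-]$ have positive degrees, so they lie in $\cN^+_-+\fp$.
Hence $Y$ has a basis consisting of the images of $y_0$ and of root vectors
$y_1,\dots,y_r\in\cN^+_-$, and the latter span a submodule $Y'$.
The basis is finite because the weights of $Y$ lie between $-m\delta$ and $0$.

The module $Y'\otimes M$ has a finite filtration whose factors are copies of
$M$ with weights shifted by $\wt y_i$, $i\geq1$. These shifts have positive
degrees, so Lemma~\ref{lemq}~(ii) gives
$H^1(\fq,Y'\otimes M)_{\lambda-m\delta}=0$. Consequently the $\fq$-invariant
vector $y_0\otimes v$ of $(Y/Y')\otimes M$ lifts to a $\fq$-invariant vector
$$\sum_{i=0}^ry_i\otimes w_i\in(Y\otimes M)_{\lambda-m\delta},\qquad w_0=v.$$
The vectors $w_1,\dots,w_r$ lie in weight spaces of negative degree. Set
$$w:=\sum_{i=0}^ry_iw_i\in M_{\lambda-m\delta}.$$
Since $\HC_+$ kills $\cN^+_-M$, we have $\HC_+(w)=y_0$.

\subsection{}
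\begin{lem}{lemalmost}
One has $\fq w\subset\CC v$.
\end{lem}

\begin{proof}
Let $W$ be the span of $w_0,\dots,w_r$. For a root vector $e\in\fq$ write
$$[e,y_i]=ey_i-\varepsilon_iy_ie=\sum_jc_{ij}y_j+p_i,$$
where $\varepsilon_i=\pm1$, $c_{ij}\in\CC$ and $p_i\in\fp$. The invariance of
$\sum y_i\otimes w_i$ means that
$$\varepsilon_j\,ew_j+\sum_ic_{ij}w_i=0\quad\text{for all }j.$$
In particular $W$ is stable under $\fq$, and hence under $\fp$. The same
equations give
$$ew=\sum_jy_j\Bigl(\varepsilon_j\,ew_j+\sum_ic_{ij}w_i\Bigr)+\sum_ip_iw_i
=\sum_ip_iw_i\in W.$$
Since $ew$ has non-negative degree, it is a multiple of $w_0=v$.
\end{proof}

\subsection{The vector $w$ is singular}\label{casstep}
As $\lambda$ is critical, the identity~(\ref{cas}) reads
$$\sum_jf_je_jw=0.$$
Apply $\HC_+$. The terms with $e_j\in\cN^-$ disappear, because for them
$f_j\in\cN^+_-$. For $e_j\in\fq$, Lemma~\ref{lemalmost} gives $e_jw=c_jv$,
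where $c_j=0$ unless $\wt e_j=m\delta$. What remains is
$$\sum_{j:\ \wt e_j=m\delta}c_jf_j=0.$$
So all $c_j$ vanish, that is, $\fq w=0$. By Lemma~\ref{lemq}~(i), $w$ is
singular. This proves (A).\qed

\section{Proof of (B)}\label{sectB}

\subsection{Two projections}
Let $\phi_\pm:M\to\cU(\cN^\pm_-)$ be the projection defined by the PBW
decomposition
$$M=\cU(\cN^\pm_-)v\ \oplus\ \cU(\fhn_-)(\cH_-+\cN^\mp_-)v.$$
It commutes with $\cU(\cN^\pm_-)$ and preserves degrees, and its kernel is
$\fhn_-$-stable. The only elements of degree zero in $\cU(\cN^\pm_-)$ are the
constants, so $\phi_\pm$ kills $M_{\lambda-s\delta}$ for $s>0$.

By Lemma~\ref{lemgen} and the second inequality in~(\ref{ineq}), $M'$ is
generated over $\fhn_-$ by vectors of weights $\lambda-s\delta$, $s>0$.
Thus $\phi_\pm(M')=0$, and we obtain maps
$$\phi_\pm:L\to\cU(\cN^\pm_-).$$

\subsection{Notation}
Let $B_-$ and $B_+$ be PBW bases of $\cU(\cN^+_-)$ and $\cU(\cN^+)$
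respectively, consisting of ordered monomials in root vectors. Write $|a|$ for
the length of a monomial $a$. The products $ab$ with $a\in B_-$, $b\in B_+$
form a PBW basis of $\cU(\tilde\cN^+)$, and $\sigma(B_+)$ is a basis of
$\cU(\cN^-_-)$.

The Shapovalov form is non-degenerate on each weight space of $L$. So there
are unique weight vectors $a^*,b^*\in L$ such that for all $w\in L$
$$\phi_+(w)=\sum_{a\in B_-}\la a^*,w\ra\,a,\qquad
\phi_-(w)=\sum_{b\in B_+}\la b^*,w\ra\,\sigma(b).$$
Their weights are $\lambda+\wt a$ and $\lambda+\wt\sigma(b)$. In both families
$1^*$ is the image of $v$.

\subsection{}
\begin{lem}{lemcoef}
For $u\in\cU(\tilde\cN^+)$, $a\in B_-$ and $b\in B_+$, the coefficient of $ab$
in $u$ equals $\la a^*,ub^*\ra$.
\end{lem}

\begin{proof}
Take $b'\in B_+$. The number $\la a^*,b'b^*\ra=\la\sigma(b')a^*,b^*\ra$ is the
coefficient of $\sigma(b)$ in
$$\phi_-(\sigma(b')a^*)=\sigma(b')\phi_-(a^*).$$
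If $a\neq1$, then $a^*$ has positive degree, so $\phi_-(a^*)=0$. If $a=1$, then
$\phi_-(a^*)=1$. Hence $\phi_+(b'b^*)=\delta_{b,b'}$, and so
$\phi_+(a'b'b^*)=\delta_{b,b'}\,a'$ for all $a'\in B_-$. This is the assertion
for $u=a'b'$.
\end{proof}

\subsection{}
\begin{prop}{propbasis}
The vectors $ab^*$, where $a\in B_-$ and $b\in B_+$, are linearly independent
in $L$.
\end{prop}

\begin{proof}
Take $a'\in B_-$ and $b'\in B_+$. By Lemma~\ref{lemcoef}, the number
$$\la\sigma(b')(a')^*,\,ab^*\ra=\la(a')^*,\,b'a\,b^*\ra$$
is the coefficient of $a'b$ in $b'a$. Now $b'a$ equals $\pm ab'$ plus a
combination of PBW monomials of length less than $|a|+|b'|$. So this number is
$\pm1$ if $(a',b')=(a,b)$. Otherwise it is zero unless
$$|a'|-|b'|<|a|-|b|.$$
Given a non-trivial relation $\sum c_{a,b}\,ab^*=0$, choose $(a',b')$ with
$c_{a',b'}\neq0$ and $|a'|-|b'|$ maximal. Pairing the relation with
$\sigma(b')(a')^*$ gives $c_{a',b'}=0$, a contradiction.
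\end{proof}

\subsection{}
The vector $ab^*$ has weight $\lambda+\wt a+\wt\sigma(b)$. Hence these vectors
span a subspace of $L$ with character
$e^\lambda\ch\cU(\cN^+_-)\ch\cU(\cN^-_-)$. This proves (B).\qed

\subsubsection{Remark}
By Corollary~\ref{cor1}, the vectors $ab^*$ in fact form a basis of $L$.

\section{Vanishing lemmas}\label{sectvan}

It remains to prove Lemmas~\ref{lemgen} and~\ref{lemq}. Set
$$C(\eta):=M(\eta)^\vee/L(\eta).$$
By~(\ref{ineq}) and~\ref{form}, if $C(\eta)$ has a singular vector of weight
$\mu$, then $[M(\eta):L(\mu)]\neq0$.

\subsection{}
\begin{lem}{lemH1}
Let $\fm$ be an $\fhh$-stable subalgebra of $\fhn$ and let $N$ be a submodule
of $M$. If $H^1(\fm,N)_\mu\neq0$, then there is $\eta>\mu$ such that
$[N:L(\eta)]\neq0$ and $C(\eta)^{\fm}_\mu\neq0$.
\end{lem}

\begin{proof}
If $V$ has no weights $>\mu$, then $H^1(\fm,V)_\mu=0$. So a local series of $N$
at $\mu$ has a factor $L(\eta)$ with $\eta>\mu$ and
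$H^1(\fm,L(\eta))_\mu\neq0$.

By the PBW theorem, $M(\eta)=\cU(\sigma(\fm))\otimes E$ for an $\fhh$-stable
subspace $E$. Thus the functor
$\Hom_{\fhh+\fm}(-,M(\eta)^\vee)=\Hom_{\fhh}(-,E^\vee)$ is exact on
$\fhh$-diagonalizable modules, and $H^1(\fm,M(\eta)^\vee)_\mu=0$. By the long
exact sequence, $C(\eta)^{\fm}_\mu$ maps onto $H^1(\fm,L(\eta))_\mu$.
\end{proof}

\subsection{Proof of Lemma~\ref{lemgen}}
Suppose the contrary, and let $\mu\notin\lambda+\ZZ\delta$ be maximal such that
$[M:L(\mu)]\neq0$. For some proper submodule $N$, the quotient $M/N$ has a
singular vector of weight $\mu$. Since $\lambda$ is generic, it does not lift
to a singular vector of $M$. Hence $H^1(\fhn,N)_\mu\neq0$.

Lemma~\ref{lemH1} gives $\eta>\mu$ with $[N:L(\eta)]\neq0$ and
$[M(\eta):L(\mu)]\neq0$. The maximality of $\mu$ forces
$\eta=\lambda-s\delta$, and $s>0$ because $N$ is proper. Shifting by $s\delta$,
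we get $[M:L(\mu+s\delta)]\neq0$. This contradicts the maximality
of $\mu$.\qed

\subsection{Proof of Lemma~\ref{lemq}}
Let $V$ be either $M$ or $C(\lambda-s\delta)$. By Lemma~\ref{lemgen}, all
singular vectors of $V$ have degree zero. Let $w\in V$ be a non-zero
$\fq$-invariant weight vector of degree $\leq0$. By the PBW theorem,
$$\cU(\fhn)w=\cU(\cN^-)w.$$
A vector of maximal weight in this space is singular, so it has degree zero.
But every weight vector of $\cU(\cN^-)w$ outside $\CC w$ has negative degree.
Hence $w$ itself is singular and has degree zero.

For $V=M$ this is (i). For $V=C(\lambda-s\delta)$ it shows that $V$ has no
non-zero $\fq$-invariant vectors of negative degree. Together with
Lemmas~\ref{lemH1} and~\ref{lemgen} this gives (ii).\qed

\end{document}
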